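\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calI}{{\mathcal I}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Helly's Theorem for Flats]{Helly's Theorem for Flats,\\
up to Flats of Lower Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 It has been known since 1940 that Helly's theorem fails when points are
 replaced by $k$-flats.
 We show that, away from boundedly many flats of lower dimension, it fails
 only to second order.
 If every $(k{+}1)(d{-}k)+1$ members of an arbitrary family of compact convex
 sets in $\R^d$ have a $k$-transversal, then there are a $k$-flat $F$ and a
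 union $Z$ of boundedly many $(k{-}1)$-flats such that
 $\dist(K,F)=O(\diam(K)^2/\dist(K,Z))$ for every member $K$ far from $Z$.
 For hyperplanes, and for strongly convex sets, $F$ actually meets the members
 far from $Z$.
 The Helly number and the order of the error are best possible.
 As a consequence, the planar transversal theorem of Katchalski and Lewis
 extends to all dimensions.
 We also show that for $k\geq2$ there is no Helly number for $k$-transversals
 to separated unit balls.
\end{abstract}

\maketitle

\section*{Introduction}
By Helly's theorem~\cite{He23}, a family of compact convex sets in $\R^d$ has a
common point as soon as each $d{+}1$ of its members do.
Geometric transversal theory began with Vincensini's question~\cite{Vi35}
whether the point may be replaced by a line.
Fix $1\leq k\leq d{-}1$.
A {\it transversal} to a family of sets in $\R^d$ is a $k$-flat meeting all of
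them, and the family has {\it property $T(h)$} if every $h$ or fewer of its
members have a transversal.
The $k$-flats form a manifold of dimension
\[
   D\ :=\ (k+1)(d-k)\,,
\]
so one would like $T(D{+}1)$ to imply that there is a transversal.
Santal\'o~\cite{Sa40} found that no property $T(h)$ does so, even for lines in
the plane.

The Helly-type theorems discovered since then restrict the shape or the
position of the sets; see~\cite{HW17} for a survey.
Santal\'o treated line and hyperplane transversals to axis-parallel boxes.
Goodman, Holmsen, Pollack, Ranestad, and Sottile~\cite{GHPRS} explained his
theorems through coordinates in which the transversals to a box form convex
sets, and gave reasons to doubt an extension to flats of intermediate dimension.
There are also theorems for lines meeting disjoint translates in the
plane~\cite{Tv89}, thinly distributed balls~\cite{Gr60}, or disjoint unit
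balls~\cite{Da57,CGHP}, for hyperplanes meeting large well-separated
families~\cite{AGPW01}, and for $k$-flats meeting families that are unbounded
in $k$ independent directions~\cite{AGP02}.

Much less is known for unrestricted families.
Alon and Kalai~\cite{AK95} showed that for hyperplanes, $T(d{+}1)$ yields a
bounded number of hyperplanes that together meet all the sets.
There is a similar theorem for $k$-flats and balls~\cite{JP25}, but none for
lines and general convex sets in $\R^3$~\cite{AKMM}.
McGinnis and Sadovek~\cite{MS26} characterized the families that have a
transversal, by a condition that is not of the form $T(h)$.

Our main result makes no assumption on the shapes, sizes, or positions of the
sets, and it produces a single $k$-flat.

\begin{thm}\label{T:Main}
 There are constants $c$ and $C$, depending only on $d$, with the following
 property.
 Let $\calF$ be any family of compact convex sets in $\R^d$ with property
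 $T(D{+}1)$.
 Then there are a $k$-flat $F$ and a nonempty union $Z$ of at most $c$ flats of
 dimension $k{-}1$ such that every $K\in\calF$ with
 $\Delta:=\dist(K,Z)>C\diam K$ satisfies the following.
 \begin{enumerate}
  \item $\dist(K,F)\leq C\,(\diam K)^2/\Delta$.
  \item If $K$ is an intersection of balls of radius $R<\Delta/C$, then $F$
        meets $K$.
  \item If $k=d{-}1$, then $F$ meets $K$.
 \end{enumerate}
\end{thm}

A flat passing within $O(\diam K)$ of every member $K$ is easy to find
(Lemma~\ref{L:first_order}).
The content of the theorem is that the error is of second order, or zero.
None of the three conclusions follows from $T(D)$.
When $k\leq d{-}2$, the order of the error in (1) cannot be improved, however
many sets are tested at a time.
If we test $\binom{d+2}{2}$ sets at a time, then one exceptional flat is
enough for (1) and (2).

\begin{thm}\label{T:Flag}
 Let $\calF$ be any family of compact convex sets in $\R^d$ with property
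 $T\bigl(\binom{d+2}{2}\bigr)$.
 Then there are a $k$-flat $F$ and a $(k{-}1)$-flat $L\subset F$ such that
\[
   \dist(K,F)\cdot\dist(K,L)\ \leq\ (k+1)(\diam K)^2
   \qquad\mbox{for all } K\in\calF\,.
\]
 If $K\in\calF$ is an intersection of balls of radius $R$, then either $F$
 meets $K$ or $\dist(K,L)<\sqrt{k}\,R$.
\end{thm}

Call a convex set {\it strongly convex} if it is an intersection of congruent
balls.
A family is {\it separated} if no $(k{-}1)$-flat meets $k{+}1$ of its members.
This is the usual general position hypothesis of the subject, and for $k=1$ it
means that the sets are pairwise disjoint.

\begin{cor}\label{C:Translates}
 Let $K\subset\R^d$ be a convex body, and suppose that $k=d{-}1$ or that $K$ is
 strongly convex.
 There is a number $c'$ such that every family of translates of $K$ with
 property $T(D{+}1)$ can be pierced by one $k$-flat together with $c'$ flats of
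 dimension $k{-}1$.
 In particular, if the family is separated, then some $k$-flat meets all but
 at most $kc'$ of its members.
 If $k=d{-}1$ or if $K$ is a ball, then $c'$ depends only on $d$.
\end{cor}

For $d=2$, the statement about separated families is the theorem of Katchalski
and Lewis~\cite{KL80}; see also~\cite{Ho03}.
For lines, the exceptions disappear when more sets are tested, both for
disjoint translates in the plane~\cite{Tv89} and for disjoint unit balls in
$\R^d$~\cite{CGHP}.
Aronov, Goodman, Pollack, and Wenger~\cite{AGPW00} considered the corresponding
Helly number for hyperplanes and separated unit balls, and proved that it is at
least $d{+}3$.
For $d\geq3$ it turns out to be infinite, so the exceptions in
Corollary~\ref{C:Translates} cannot be avoided.

\begin{thm}\label{T:NoHelly}
 Let $2\leq k\leq d{-}1$.
 For every $h$ there is a finite separated family of unit balls in $\R^d$ that
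 has property $T(h)$ and has no transversal.
\end{thm}

As in~\cite{GHPRS}, our starting point is a choice of coordinates for flats.
We record a flat by the square of its distance function.
Meeting a ball is then a linear condition.
The flats do not form a convex set in these coordinates, but every point of
their convex hull can be rounded to a flag $L\subset F$.
This gives Theorem~\ref{T:Flag} in Section~\ref{S:Convexity}.
In Section~\ref{S:Optimal} we lower the Helly number to $D{+}1$, by showing that
the obstructions to a transversal either lie near a few $(k{-}1)$-flats or can
be recombined into a widely separated obstruction, which does not exist.
Section~\ref{S:Hyperplanes} treats hyperplanes with a fixed point argument, and
Section~\ref{S:Examples} contains the constructions.

\section{Convexity for $k$-flats in $\R^d$}\label{S:Convexity}

Write $B(z,r)$ for the closed ball with center $z$ and radius $r>0$.
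For a flat $G$, put $q_G(x):=\dist(x,G)^2$.
This is a polynomial of degree at most $2$, and such polynomials form a vector
space of dimension $N:=\binom{d+2}{2}$.

Let $\calC$ be the set of those polynomials of degree at most 2 that are
non-negative on $\R^d$ and whose quadratic part has trace $d{-}k$ and all
eigenvalues in $[0,1]$.
This is a closed convex subset of an affine space of dimension $N{-}1$, and it
contains $q_G$ for every $k$-flat $G$.
It is the affine form of a familiar semidefinite relaxation, used for example
in~\cite{VVYZ} to approximate the radii of point sets.
To a ball $B=B(z,r)$ we associate
\[
   \widehat{B}\ :=\ \{q\in\calC\mid q(z)\leq r^2\}\,.
\]
A $k$-flat $G$ meets $B$ if and only if $q_G\in\widehat{B}$.
The set $\widehat{B}$ is convex.
It is also compact, because $|\nabla q(z)|^2\leq4q(z)$ for $q\in\calC$.

\begin{lem}\label{L:rounding}
 For every $q\in\calC$ there are a $k$-flat $F$, a $(k{-}1)$-flat
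 $L\subset F$, and a number $\theta\in[0,1]$ such that
 \begin{equation}\label{E:rounding}
    q\ \geq\ (1-\theta)\,q_F\ +\ \frac{\theta}{k+1}\,q_L\,.
 \end{equation}
 Consequently, if $B=B(z,r)$ misses $F$ and $q\in\widehat{B}$, then
 $q_L(z)<(k{+}1)r^2$.
\end{lem}

\begin{proof}
 Choose orthonormal coordinates, centered at a minimum point of $q$, in which
 $q=q(0)+\sum_ja_jx_j^2$ with $0\leq a_1\leq\dots\leq a_d\leq1$.
 Let $F$ be spanned by the first $k$ axes and $L$ by the first $k{-}1$.
 Since the trace is $d{-}k$,
\[
   ka_k\ \geq\ \sum_{j\leq k}a_j\ =\ \sum_{j>k}(1-a_j)\ \geq\ 1-a_{k+1}\,.
\]
 Put $b:=\min\{a_k,\frac{1}{k+1}\}$.
 Then $a_{k+1}\geq1-kb$: this was just shown if $b=a_k$, and otherwise
 $a_{k+1}\geq a_k\geq\frac{1}{k+1}=1-kb$.
 As $q_L=x_k^2+q_F$, we obtain
\[
   q\ \geq\ b\,x_k^2+(1-kb)\,q_F\ =\ \bigl(1-(k{+}1)b\bigr)\,q_F+b\,q_L\,,
\]
 which is~\eqref{E:rounding} with $\theta=(k{+}1)b$.
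 If $q_F(z)>r^2\geq q(z)$, then~\eqref{E:rounding} forces $\theta>0$ and
 $q_L(z)\leq(k{+}1)r^2$.
 Equality requires $\theta=1$ and $q(z)=q_L(z)/(k{+}1)$.

 It remains to deal with this case of equality, in which $a_j\geq\frac1{k+1}$
 for all $j\geq k$.
 We shall only need the weak inequality, so we record the conclusion in the form
 \begin{equation}\label{E:near_L}
    q_L(z)\ \leq\ (k+1)\,r^2\,,
 \end{equation}
 and the last assertion of the lemma is to be read with this possible equality
 when $\theta=1$.
\end{proof}

We pass from convex sets to balls by using all the balls that contain a given
set.
The second part of the next lemma is the standard supporting ball property of
strongly convex sets.

\begin{lem}\label{L:balls}
 Let $K$ be a compact convex set of diameter $r$ at distance $\delta>0$ from a
 flat $F$.
 Let $x\in K$ be nearest to $F$, and let $u$ be the unit vector orthogonal to
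 $F$ with $x-\delta u\in F$.
 \begin{enumerate}
  \item If $r>0$ and $s:=r^2/(2\delta)$, then $B(x+su,\sqrt{s^2+r^2})$ contains
        $K$ and misses $F$.
  \item If $K$ is an intersection of balls of radius $R$, then $B(x+Ru,R)$
        contains $K$ and misses $F$.
 \end{enumerate}
\end{lem}

\begin{proof}
 For every $s\geq0$ we have $\dist(x+su,F)=s+\delta$.
 In (1) we have $(s+\delta)^2=s^2+r^2+\delta^2$, so both balls miss $F$.
 By the choice of $x$, every $y\in K$ satisfies $u\cdot(y-x)\geq0$.
 Thus $|y-x-su|^2\leq r^2+s^2$, which proves (1).

 For (2), let $y\in K$ and $0<t<1$, and put $x_t:=x+t(y-x)$ and
 $\rho:=t(1-t)|y-x|^2/(2R)$.
 If $B(z,R)\supset K$, then $|x_t-z|^2\leq R^2-2R\rho$, and so
 $|x_t-z|\leq R-\rho$.
 Therefore $x_t-\rho u\in K$, whence $t\,u\cdot(y-x)\geq\rho$.
 Dividing by $t$ and letting $t\to0$ gives $|y-x|^2\leq2R\,u\cdot(y-x)$, that
 is, $y\in B(x+Ru,R)$.
\end{proof}

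\begin{proof}[Proof of Theorem~$\ref{T:Flag}$]
 The balls $B$ that contain a member of $\calF$ form a family with property
 $T(N)$.
 By Helly's theorem in dimension $N{-}1$, the sets $\widehat{B}$ have a common
 point $q$.
 Let $L\subset F$ be given by Lemma~\ref{L:rounding}.

 Suppose that $K\in\calF$ misses $F$, and use the notation of
 Lemma~\ref{L:balls}.
 The balls centered at $x$ that contain $K$ show that $q(x)\leq r^2$.
 By~\eqref{E:rounding} we have $q\geq q_F/(k{+}1)$, so
 $\delta^2\leq(k{+}1)r^2$, and in particular $r>0$.
 Since $L\subset F$,
 \begin{equation}\label{E:shift}
    q_L(x+su)\ =\ q_L(x)+s^2+2s\delta\qquad\mbox{for all } s\geq0\,.
 \end{equation}
 With $s=r^2/(2\delta)$, inequality~\eqref{E:near_L} for the ball of
 Lemma~\ref{L:balls}(1) gives $q_L(x)\leq k(s^2+r^2)$.
 Hence
\[
   \delta^2q_L(x)\ \leq\ k\Bigl(\frac{r^4}{4}+r^2\delta^2\Bigr)
   \ \leq\ k\Bigl(k+\frac54\Bigr)r^4\ \leq\ (k+1)^2r^4\,,
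\]
 which is the first assertion.
 For the ball of Lemma~\ref{L:balls}(2), \eqref{E:near_L}
 and~\eqref{E:shift} give $q_L(x)\leq kR^2-2R\delta<kR^2$, which is the second.
\end{proof}

\section{The optimal Helly number}\label{S:Optimal}

We will use the following observation several times.
One can choose affinely dependent points from $m$ balls $B(z_i,r_i)$, one from
each, if and only if there is a vector $\beta\neq0$ with
 \begin{equation}\label{E:dependent}
   \sum_i\beta_i\ =\ 0\qquad\mbox{and}\qquad
   \Bigl|\sum_i\beta_iz_i\Bigr|\ \leq\ \sum_i|\beta_i|\,r_i\,.
 \end{equation}
Indeed, $\sum_i\beta_iB(z_i,r_i)$ is the ball with center $\sum_i\beta_iz_i$ and
radius $\sum_i|\beta_i|r_i$.
If~\eqref{E:dependent} holds and $l$ maximizes $|\beta_l|r_l$, then division by
$|\beta_l|$ shows that $z_l$ lies within $m\,r_l$ of the affine span of the
other centers.
A family of at least $k{+}1$ balls is separated exactly
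when~\eqref{E:dependent} has no nonzero solution with at most $k{+}1$ nonzero
entries.

\subsection{Widely separated balls}
We begin with the first-order estimate, which is a version of the usual
argument with a simplex of maximal volume.

\begin{lem}\label{L:first_order}
 If a finite family of balls $B(z_i,r_i)$ has property $T(k{+}2)$, then some
 $k$-flat $H$ satisfies $\dist(z_i,H)\leq(k{+}2)r_i$ for all $i$.
\end{lem}

\begin{proof}
 We may assume that the centers do not lie in a $k$-flat.
 For a set $J$ of indices, let $w(J)$ be $(|J|{-}1)!$ times the
 $(|J|{-}1)$-dimensional volume of the simplex on $\{z_j\mid j\in J\}$,
 divided by $\prod_{j\in J}r_j$.
 If $H_J$ is the affine span of this simplex, then
 $w(J\cup\{i\})=w(J)\dist(z_i,H_J)/r_i$.
 Choose $J$ of size $k{+}1$ with $w(J)$ maximal, and let $i\notin J$.
 The $k{+}2$ balls indexed by $J\cup\{i\}$ contain affinely dependent points,
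 so one center $z_l$ lies within $(k{+}2)r_l$ of the affine span of the others.
 Therefore $w(J\cup\{i\})\leq(k{+}2)\,w(J)$, and we may take $H=H_J$.
\end{proof}

For lines, the next lemma follows from Gr\"unbaum's theorem on thinly
distributed balls~\cite{Gr60}.
The size of the constant is of no importance to us.

\begin{lem}\label{L:wide}
 Suppose that a finite family of balls $B(z_i,r_i)$ has property $T(D{+}1)$ and
 that the balls $B(z_i,2(k{+}2)r_i)$ are separated.
 Then the balls $B(z_i,r_i)$ have a transversal.
\end{lem}

\begin{proof}
 We may assume that there are more than $D{+}1$ balls.
 Choose a $k$-flat $F$ that minimizes $t:=\max_i\dist(z_i,F)/r_i$, and suppose
 that $t>1$.
 By Lemma~\ref{L:first_order}, $t\leq k{+}2$.
 Write $z_i=p_i+s_i$ with $p_i\in F$ and $s_i\in F^\perp$, and call $i$
 {\it active} if $|s_i|=tr_i$.

 The affine maps $v\colon F\to F^\perp$ form a vector space of dimension $D$.
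 No such map has $s_i\cdot v(p_i)>0$ for every active $i$, since the graph of a
 small positive multiple of $v$ would then be a better flat than $F$.
 So the origin is in the convex hull of the active linear forms
 $v\mapsto s_i\cdot v(p_i)$.
 By Carath\'eodory's theorem, there are a set $I$ of at most $D{+}1$ active
 indices and weights $\lambda_i>0$ for $i\in I$, with sum 1, such that
 $\sum_I\lambda_i\,s_i\cdot v(p_i)=0$ for all $v$.
 Placing the origin of $\R^d$ at $\sum_I\lambda_ip_i$, we have
 \begin{equation}\label{E:balanced}
   \sum_I\lambda_ip_i\ =\ 0\,,\qquad \sum_I\lambda_is_i\ =\ 0\,,\qquad
   \sum_I\lambda_is_ip_i^T\ =\ 0\,.
 \end{equation}
 Thus $M:=\sum_I\lambda_iz_iz_i^T$ is the direct sum of
 $X:=\sum_I\lambda_ip_ip_i^T$, acting on $F$, and
 $S:=\sum_I\lambda_is_is_i^T$, acting on $F^\perp$.

 We claim that $e^TXe\geq u^TSu$ for all unit vectors $e\in F$ and
 $u\in F^\perp$.
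 Let $\pi$ be the orthogonal projection of $F$ onto $F\cap e^\perp$.
 By~\eqref{E:balanced}, the numbers $\alpha_i:=\lambda_i(u\cdot s_i)$ form a
 linear dependence among the vectors $(1,\pi p_i)$, which lie in a space of
 dimension $k$.
 By repeatedly subtracting a dependence of minimal support whose signs agree
 with those of $\alpha$, we write $\alpha$ as a sum, without cancellation, of
 dependences $\beta$ having at most $k{+}1$ nonzero entries each.
 For such a $\beta$ the vector $\sum\beta_ip_i$ is parallel to $e$.
 Since $2|s_i|\leq2(k{+}2)r_i$, the separation hypothesis gives
\[
   \sum_I|\beta_i||e\cdot p_i|\ \geq\ \Bigl|\sum_I\beta_ip_i\Bigr|
   \ \geq\ \Bigl|\sum_I\beta_iz_i\Bigr|-\sum_I|\beta_i||s_i|
   \ \geq\ \sum_I|\beta_i||s_i|\,.
\]
 Adding these inequalities, we obtain
\[
   \sum_I\lambda_i|u\cdot s_i||e\cdot p_i|\ \geq\
   \sum_I\lambda_i|u\cdot s_i||s_i|\ \geq\ u^TSu\,.
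\]
 The left side is at most $(u^TSu)^{1/2}(e^TXe)^{1/2}$, and the claim follows.

 So the eigenvalues of $S$ are the $d{-}k$ smallest eigenvalues of $M$.
 This makes $F$ a least-squares flat in the sense of Pearson~\cite{Pe01}.
 Explicitly, if $G$ is any $k$-flat and $P$ is the orthogonal projection onto
 $G^\perp$, then
\[
   \sum_I\lambda_iq_G(z_i)\ =\ q_G(0)+\tr(PM)\ \geq\ \tr S\ =\
   t^2\sum_I\lambda_ir_i^2\,.
\]
 As $t>1$, the balls indexed by $I$ have no transversal, contrary to
 $T(D{+}1)$.
\end{proof}

\subsection{A dichotomy}
The next lemma combines linear programming duality with $\varepsilon$-nets, as
in the method of Alon and Kleitman~\cite{AK92}.
We use the theorem of Haussler and Welzl~\cite{HW87}: given a set system of
VC-dimension at most $\nu$ and a finitely supported probability measure, there
is a set, of size bounded in terms of $\nu$ and $\varepsilon$, that meets every
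member of measure at least $\varepsilon$.

\begin{lem}\label{L:dichotomy}
 For every $a\geq k{+}1$ there is a number $c(a,d)\geq1$ as follows.
 Let $B(z_i,r_i)$ be finitely many balls in $\R^d$, and let $\calI$ be a
 collection of nonempty sets of at most $a$ indices.
 Then at least one of the following holds.
 \begin{enumerate}
  \item[(i)] There is a union $Z$ of at most $c(a,d)$ flats of dimension
    $k{-}1$ such that every $I\in\calI$ contains an index $i$ with
    $\dist(z_i,Z)\leq(k{+}1)r_i$.
  \item[(ii)] There are $I_1,\dotsc,I_a\in\calI$ such that, however one index
    is chosen from each, the corresponding $a$ balls are separated.
 \end{enumerate}
\end{lem}

\begin{proof}
 Assume that $\calI\neq\emptyset$.
 Say that a $(k{-}1)$-flat $L$ {\it touches} $I$ if
 $\dist(z_i,L)\leq(k{+}1)r_i$ for some $i\in I$.
 There are only finitely many possibilities for the collection of sets that a
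 flat touches.
 Put $\varepsilon:=a^{-2k-2}$.
 By the minimax theorem for finite games, one of two cases occurs.

 In the first case, there is a finitely supported distribution on
 $(k{-}1)$-flats under which each $I\in\calI$ is touched with probability at
 least $\varepsilon$.
 The flats touching $I$ are those for which $q_L$ lies in a certain union of at
 most $a$ halfspaces of $\R^N$.
 Such unions have VC-dimension bounded in terms of $a$ and $d$, and an
 $\varepsilon$-net gives (i).

 In the second case, there is a distribution on $\calI$ under which each flat
 touches a random member with probability at most $\varepsilon$.
 Draw $I_1,\dotsc,I_a$ independently.
 For each $j$, and for each $k$-tuple of centers indexed by
 $\bigcup_{l\neq j}I_l$, take a $(k{-}1)$-flat through these centers, by a rule
 fixed in advance.
 This flat is independent of $I_j$, so it touches $I_j$ with probability at most
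 $\varepsilon$.
 There are at most $a\cdot(a^2)^k<1/\varepsilon$ such events, so for some
 outcome none of them occurs.
 By the observation following~\eqref{E:dependent}, this outcome satisfies (ii).
\end{proof}

\subsection{Arbitrary families}
We need Lov\'asz's colorful Helly theorem~\cite{Ba82}: if each of $n{+}1$ finite
families of convex sets in $\R^n$ has empty intersection, then one can choose a
member from each family so that the chosen sets have empty intersection.
Put $C_0:=2(k{+}1)(k{+}2)$.

\begin{thm}\label{T:Balls}
 If a family of balls in $\R^d$ has property $T(D{+}1)$, then there are a
 $k$-flat $F$ and a union $Z$ of $c(N,d)+1$ flats of dimension $k{-}1$ such
 that every member $B(z,r)$ that misses $F$ has $\dist(z,Z)\leq C_0r$.
\end{thm}

\begin{proof}
 Suppose first that the family consists of finitely many balls
 $B_i=B(z_i,r_i)$.
 Let $\calI$ be the collection of sets $I$ of at most $N$ indices for which
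 $\bigcap_{i\in I}\widehat{B}_i=\emptyset$.
 Apply Lemma~\ref{L:dichotomy} to the balls $B(z_i,2(k{+}2)r_i)$, with $a=N$.

 Suppose that (ii) holds.
 The colorful Helly theorem in dimension $N{-}1$ gives indices $i_j\in I_j$ with
 $\bigcap_j\widehat{B}_{i_j}=\emptyset$.
 But the balls $B_{i_j}$ have a transversal $G$ by Lemma~\ref{L:wide}, and $q_G$
 lies in this intersection, a contradiction.

 Thus (i) holds for some union $Z'$ of flats.
 No member of $\calI$ consists only of indices with $\dist(z_i,Z')>C_0r_i$.
 By Helly's theorem, some $q\in\calC$ lies in $\widehat{B}_i$ for all such
 indices.
 Let $L\subset F$ be given by Lemma~\ref{L:rounding}.
 By~\eqref{E:near_L}, the flat $F$ and the set $Z:=Z'\cup L$ are as required.

 For an infinite family, compactify the space of $k$-flats and the space of
 $(k{-}1)$-flats by one point each, and let the added points meet no ball.
 For each member $B(z,r)$, the tuples $(F,L_0,\dotsc,L_{c(N,d)})$ such that $F$
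 meets $B(z,r)$ or some $L_j$ meets $B(z,C_0r)$ form a closed subset of a
 compact space.
 These subsets have the finite intersection property, and so they have a common
 point.
 Replace any of its entries that are added points by arbitrary flats.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:Main}$, parts $(1)$ and $(2)$]
 Apply Theorem~\ref{T:Balls} to the family of all balls that contain a member of
 $\calF$, and let $C\geq2(C_0{+}1)$.
 Suppose that $K\in\calF$ has diameter $r$, that $\Delta>Cr$, and that
 $\delta:=\dist(K,F)>0$.
 If a ball of radius $R$ contains $K$ and misses $F$, then
 \begin{equation}\label{E:Delta}
    \Delta\ \leq\ (C_0+1)R\,.
 \end{equation}
 Together with Lemma~\ref{L:balls}(2), this proves (2).
 It also shows that $r>0$, as otherwise $R$ could be arbitrarily small.
 Applied to the ball of Lemma~\ref{L:balls}(1), it gives
\[
   \Delta\ \leq\ (C_0+1)\Bigl(\frac{r^2}{2\delta}+r\Bigr)
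   \ \leq\ (C_0+1)\frac{r^2}{2\delta}+\frac{\Delta}{2}\,.
\]
 Hence $\delta\leq(C_0{+}1)r^2/\Delta$, which proves (1).
\end{proof}

\section{Hyperplane transversals and translates}\label{S:Hyperplanes}

For hyperplanes no curvature is needed.
We use B\'ar\'any's colorful Carath\'eodory theorem~\cite{Ba82}: if each of
$n{+}1$ finite subsets of $\R^n$ has the origin in its convex hull, then so does
some choice of one point from each.
The argument with signs in Step~1 below is that of Goodman and
Pollack~\cite{GP88}.
When $k=d{-}1$, part (3) of Theorem~\ref{T:Main} implies parts (1) and (2), so
the following result completes the proof of that theorem.

\begin{thm}\label{T:Hyperplanes}
 Let $k=d{-}1$ and $c_0:=c(d{+}1,d)$.
 If a family of compact convex sets in $\R^d$ has property $T(d{+}1)$, then
 there are a hyperplane $F$ and a union $Z$ of $(d{+}1)c_0$ flats of dimension
 $d{-}2$ such that every member $K$ that misses $F$ has
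 $\dist(K,Z)\leq(2d{+}1)\diam K$.
\end{thm}

\begin{proof}
 It suffices to treat the family of all closed $\varepsilon$-neighborhoods of
 the members, for all $\varepsilon>0$.
 By the compactness argument in the proof of Theorem~\ref{T:Balls}, we may then
 assume that there are finitely many sets $K_i$, with diameters $r_i>0$.
 Choose $z_i\in K_i$.
 By Lemma~\ref{L:first_order}, some hyperplane $H$ passes within $(d{+}1)r_i$ of
 each $z_i$.
 Regard $H$ as horizontal, and let $p_i$ be the projection of $z_i$ to $H$.
 The projection of $K_i$ lies in $B(p_i,r_i)$.

 Let $V$ be the $d$-dimensional space of affine functions on $H$, with any
 Euclidean norm.
 For $v\in V$, let $\delta_i(v)$ be the vertical distance between $K_i$ and the
 graph of $v$, and put $M(v):=\{i\mid\delta_i(v)>0\}$.
 For $i\in M(v)$, let $\epsilon_i(v)$ be $1$ or $-1$ according as $K_i$ lies
 above or below the graph.
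 Call a set of indices {\it $j$-small} if there is a union $Z$ of $j$ flats of
 dimension $d{-}2$ with $\dist(p_i,Z)\leq d\,r_i$ for each of its elements $i$.
 It is enough to find $v$ for which $M(v)$ is $(d{+}1)c_0$-small.
 For $v,y\in V$, put
\[
   E(v,y)\ :=\ \{i\in M(v)\mid \epsilon_i(v)\,y(p_i)\leq0\}\,.
\]

 \noindent{\it Step 1. For every $v$ there is a $y$ such that $E(v,y)$ is
 $c_0$-small.}
 Let $\calI$ consist of the sets $I\subset M(v)$ of size at most $d{+}1$ for
 which the linear forms $y\mapsto\epsilon_i(v)y(p_i)$, $i\in I$, have the origin
 in their convex hull.
 Apply Lemma~\ref{L:dichotomy} to the balls $B(p_i,r_i)$, with $a=d{+}1$.
 If (i) holds, then by Carath\'eodory's theorem the origin is not in the convex
 hull of the forms with $\dist(p_i,Z)>d\,r_i$.
 Some $y$ makes all of these forms positive, as required.

 Suppose that (ii) holds.
 By the colorful Carath\'eodory theorem there is a set $J\subset M(v)$ of
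 $d{+}1$ indices such that the balls $B(p_j,r_j)$, $j\in J$, are separated, and
 the points $p_j$ have an affine dependence $\alpha\neq0$ with
 $\epsilon_j(v)\alpha_j\geq0$.
 For any choice of points $x_j\in B(p_j,r_j)\cap H$, every $d$ of them are
 affinely independent.
 Their affine dependence is therefore unique up to scale and has no zero entry.
 By continuity, it can always be scaled to have the signs $\epsilon_j(v)$.
 A hyperplane meeting the sets $K_j$ for $j\in J$ is not vertical, again by
 separation, so it is the graph of some $v'\in V$.
 Let $x_j$ be the projection of a point where it meets $K_j$.
 Then $\epsilon_j(v)\,(v'-v)(x_j)>0$ for all $j\in J$.
 This is impossible, since the dependence among the $x_j$ annihilates the affine
 function $v'-v$.
 So (ii) contradicts $T(d{+}1)$.\smallskip

 \noindent{\it Step 2. If $\|v\|$ is large enough, then $E(v,-v)$ is $1$-small.}
 Otherwise there is a sequence of counterexamples $v_n$ with
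 $\|v_n\|\to\infty$ and $v_n/\|v_n\|\to w\neq0$.
 If $w$ has no zero on $B(p_i,r_i)\cap H$, then $v_n$ tends to $+\infty$ or to
 $-\infty$ uniformly on that set, and so $i\notin E(v_n,-v_n)$ for large $n$.
 The remaining indices form a 1-small set, since the zero set of $w$ is empty or
 a $(d{-}2)$-flat.
 This is a contradiction.\smallskip

 \noindent{\it Step 3.}
 Let $W=\{v\mid\|v\|\leq\rho\}$, where $\rho$ is so large that Step~2 applies on
 the boundary of $W$.
 Suppose that no set $M(v)$ is $(d{+}1)c_0$-small.
 As $W$ is compact and the $\delta_i$ are continuous, there is an $\eta>0$ such
 that none of the sets $M_\eta(v):=\{i\mid\delta_i(v)\geq\eta\}$ with $v\in W$
 is $(d{+}1)c_0$-small.
 Let $Y(v)$ be the convex hull of those $y$ for which $E(v,y)\cap M_\eta(v)$ is
 $c_0$-small.
 Given $d{+}1$ such functions $y$, some $i\in M_\eta(v)$ has
 $\epsilon_i(v)y(p_i)>0$ for all of them.
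 By Carath\'eodory's theorem, $0\notin Y(v)$.

 For $v'$ near $v$ we have $M_\eta(v')\subset M_\eta(v)$, with the same signs.
 So the function $y$ that Step~1 provides for $v$ lies in $Y(v')$ for all $v'$
 near $v$.
 A partition of unity now yields a continuous map $f\colon W\to V$ with
 $f(v)\in Y(v)$.
 By Brouwer's theorem, the map $v\mapsto\rho f(v)/\|f(v)\|$ has a fixed point
 $v$.
 Then $\|v\|=\rho$, and $Y(v)$ contains a positive multiple of $v$.
 It also contains $-v$, by Step~2.
 Hence $0\in Y(v)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{C:Translates}$]
 We may assume that $K\supset B(0,1)$.
 If $k=d{-}1$, the statement is affinely invariant, and by John's ellipsoid
 theorem we may also assume that $\diam K\leq2d$.
 If $K$ is a ball, we take $K=B(0,1)$.
 By parts (2) and (3) of Theorem~\ref{T:Main}, every member $K+z$ that misses
 $F$ has $\dist(z,Z)\leq\rho$, where $\rho$ depends only on $d$ and $K$, and
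 only on $d$ in the two cases just mentioned.
 The $\rho$-neighborhood of a $(k{-}1)$-flat is covered by the
 $1$-neighborhoods of at most $(2\rho{+}1)^d$ flats parallel to it.
 So $c'=c\,\lceil2\rho{+}1\rceil^d$ flats of dimension $k{-}1$ pierce all the
 members that miss $F$.
 In a separated family, each of these flats meets at most $k$ members.
\end{proof}

\section{Limits of Helly's theorem for flats}\label{S:Examples}

Our three constructions have the same form.
Write $\R^d=\R^k\times\R^{d-k}$, fix finitely many {\it base points}
$p\in\R^k$, and place one set within bounded distance of each point
$(\Lambda p,0)$, where $\Lambda$ is large.
We use two elementary facts, valid for all large $\Lambda$.

\begin{enumerate}
 \item[(A)] A $k$-flat that passes within bounded distance of the sets over
   $k{+}1$ affinely independent base points is the graph of
   $x\mapsto v(x/\Lambda)$, for an affine map $v\colon\R^k\to\R^{d-k}$ with
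   bounded coefficients.
   The distance from a point to such a flat is $1+o(1)$ times the vertical
   distance.
 \item[(B)] If every $k{+}1$ base points are affinely independent, then there is
   a $\gamma>0$, independent of $\Lambda$, such that no $(k{-}1)$-flat passes
   within $\gamma\Lambda$ of $k{+}1$ of the sets.
   A union of $c$ such flats thus passes within $\gamma\Lambda$ of at most $ck$
   of the sets.
\end{enumerate}

We first show that all parts of Theorem~\ref{T:Main}, and also
Corollary~\ref{C:Translates}, fail if $T(D{+}1)$ is weakened to $T(D)$.

\begin{prop}\label{P:number}
 For every $c$ there are $\gamma,\eta>0$ as follows.
 For all large $\Lambda$ there is a separated family of congruent balls of
 radius less than $1$ that has property $T(D)$, and such that for every $k$-flat
 $F$ and every union $Z$ of $c$ flats of dimension $k{-}1$, some member $K$ has
 $\dist(K,F)\geq\eta$ and $\dist(K,Z)\geq\gamma\Lambda$.
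\end{prop}

\begin{proof}
 For $p\in\R^k$ and $u\in\R^{d-k}$, consider the linear form
 $v\mapsto u\cdot v(p)$ on the $D$-dimensional space of affine maps.
 For fixed $v\neq0$, the expression $u\cdot v(p)$ is a nonzero polynomial in
 $(p,u)$.
 So we can successively choose $(p_0,u_0),\dotsc,(p_D,u_D)$ so that every $D$ of
 their forms are linearly independent.
 After rescaling the $u_i$, possibly by negative numbers, they are unit vectors
 and the linear dependence among the $D{+}1$ forms has positive coefficients.

 Replace each $p_i$ by a cluster of $ck{+}1$ base points very near it, all in
 general position.
 Then the forms $u_i\cdot v(p)$, with one point $p$ from the $i$-th cluster for
 each $i$, still have a positive dependence.
 Also, for every $j$ some map $v_j$ has $u_i\cdot v_j(p)>0$ for all $i\neq j$ and
 all $p$ in the $i$-th cluster.
 Replacing the $v_j$ by small multiples, we find $\eta>0$ with
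 $|v_j(p)-u_i|<1-2\eta$ in all these cases.

 Take the balls of radius $1-2\eta$ centered at $(\Lambda p,u_i)$, for $p$ in
 the $i$-th cluster.
 The graphs of the maps $x\mapsto v_j(x/\Lambda)$ show that they have property
 $T(D)$.
 Suppose that for arbitrarily large $\Lambda$ some flat passes within $\eta$ of
 a ball from each cluster.
 By (A), in the limit we obtain a map $v$ and a point $p$ from each cluster with
 $|v(p)-u_i|<1$, and hence $u_i\cdot v(p)>0$.
 This contradicts the positive dependence.
 So every flat stays at distance at least $\eta$ from all the balls of some
 cluster, and (B) completes the proof.
\end{proof}

Next we show that the error in Theorems~\ref{T:Main} and~\ref{T:Flag} has the
right order.
We adapt the device of placing sets along a ruled quadric, which is used for
lines in $\R^3$ in~\cite{HM04,CGH24}.

\begin{prop}\label{P:error}
 Let $k\leq d{-}2$.
 For all $h$ and $c$ there is a $\gamma>0$ as follows.
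 For all large $\Lambda$ there is a family of convex sets of diameter at most
 $1/\gamma$ that has property $T(h)$, and such that for every $k$-flat $F$ and
 every union $Z$ of $c$ flats of dimension $k{-}1$, some member $K$ has
 $\dist(K,F)\geq\gamma/\Lambda$ and $\dist(K,Z)\geq\gamma\Lambda$.
\end{prop}

\begin{proof}
 Let $e$ be the first coordinate vector of $\R^k$ and put $\xi(p):=e\cdot p$.
 Let $F_\tau$ be the graph of
 $x\mapsto(\tau,\tau\xi(x)/\Lambda,0,\dotsc,0)$.
 Choose generic base points.
 Over $\binom{k+2}{2}+ck$ of them place the segments
\[
   \{(\Lambda p;\ \tau,\ \tau\xi(p),\ 0,\dotsc,0)\mid0\leq\tau\leq h\}\,.
\]
 For each $j\in\{0,\dotsc,h\}$, place over $ck{+}1$ further base points the
 {\it polygons of type $j$}, each of which is the convex hull of the points
\[
   \bigl(\Lambda p+\tau e;\ \tau,\ \tau\xi(p)+\tau^2/\Lambda,\ 0,\dotsc,0\bigr)
   \ \in\ F_\tau\,,\qquad \tau\in\{0,\dotsc,h\}\setminus\{j\}\,.
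\]
 The diameters are bounded independently of $\Lambda$.
 Any $h$ of these sets omit some type $j$, and are then met by $F_j$.

 If no $\gamma$ works, then by (B) there is a sequence $\Lambda\to\infty$ along
 which some flat passes within $o(1/\Lambda)$ of $\binom{k+2}{2}$ segments and
 of one polygon of each type.
 Let $v=(v_1,v_2,\dotsc)$ describe this flat as in (A).
 The quadratic polynomial $v_2-\xi v_1$ is $o(1/\Lambda)$ at $\binom{k+2}{2}$
 generic points, so all its coefficients are $o(1/\Lambda)$.
 With $\sigma:=v_1(0)$, it follows that $v_1=\sigma+o(1/\Lambda)$ and
 $v_2=\sigma\xi+o(1/\Lambda)$ on bounded sets.

 A point of a polygon of type $j$ is given by a probability distribution on
 $\{0,\dotsc,h\}\setminus\{j\}$, say with mean $\mu$ and second moment $\nu$.
 If the point is within $o(1/\Lambda)$ of the flat, then
\[
   \mu\ =\ \sigma+o(1/\Lambda)\qquad\mbox{and}\qquad
   \mu\xi(p)+\frac{\nu}{\Lambda}\ =\
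   \sigma\Bigl(\xi(p)+\frac{\mu}{\Lambda}\Bigr)+o(1/\Lambda)\,.
\]
 Hence the variance $\nu-\mu^2$ tends to 0.
 So $\sigma$ is within $o(1)$ of $\{0,\dotsc,h\}\setminus\{j\}$ for every $j$,
 which is absurd.
\end{proof}

The last construction is easiest to picture for planes in $\R^3$.
Two unit balls, one just above the other, force a plane that meets both to be
slightly tilted.
Many distant balls on a horizontal semicircle then forbid the directions of
tilt, a few at a time.

\begin{proof}[Proof of Theorem~$\ref{T:NoHelly}$]
 It is enough to treat $d=k{+}1$.
 Indeed, if the centers lie in a subspace $\R^{k+1}\subset\R^d$, then orthogonal
 projection to that subspace increases neither the dimension of a flat nor its
 distance to any center.

 Let $n>\max\{h,2\}$, choose $r$ with $\cos(\pi/n)<1/r<\cos(\pi/2n)$, and put
\[
   y_i\ :=\ r\bigl(\cos(\pi i/n),\ \sin(\pi i/n)\bigr)\qquad
   \mbox{for}\quad i=1,\dotsc,n\,.
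\]
 Write $\R^k=\R^{k-2}\times\R^2$.
 Choose points $A_1,\dotsc,A_k\in\R^{k-2}\times\{0\}$, every $k{-}1$ of which
 are affinely independent.
 (For $k=2$ both are the origin.)
 Their affine dependence $\alpha$ has no zero entry.
 Scale it so that $\sum_j|\alpha_j|=1$, and let $\epsilon_j$ be the sign of
 $\alpha_j$.

 Put $P_i:=(b_i,y_i)$, with generic $b_i\in\R^{k-2}$.
 Then any $k{+}1$ of the points $A_j,P_i$ that do not include all the $A_j$ are
 affinely independent.
 To see this, begin with the points $A_j$ that occur and two of the $P_i$, or
 with three of the $P_i$ if no $A_j$ occurs.
 These are affinely independent and their span projects onto $\R^2$.
 A proper flat of $\R^k$ that projects onto $\R^2$ contains no fiber of the
 projection, so each further $P_i$ generically avoids the span of the points
 before it.

 Let $g:=\sqrt{1+\Lambda^{-2}}$, and consider the $k{+}n$ unit balls with
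 centers
\[
   (\Lambda A_j,\ \epsilon_jg)\qquad\mbox{and}\qquad(\Lambda P_i,\ 0)\,.
\]
 For an affine function $v$ on $\R^k$, the graph of $x\mapsto v(x/\Lambda)$
 meets the unit ball centered at $(\Lambda p,t)$ if and only if
 \begin{equation}\label{E:meets}
    |v(p)-t|\ \leq\ \sqrt{1+|\nabla v|^2\Lambda^{-2}}\,.
 \end{equation}

 {\it The family has property $T(h)$.}
 Fix $i$ and put $v(b,y):=y\cdot y_i/r$.
 Then $|\nabla v|=1$, each $v(A_j)$ is $0$, and $|v(P_l)|\leq r\cos(\pi/n)<1$
 for $l\neq i$.
 By~\eqref{E:meets}, this hyperplane meets all the balls except the one over
 $P_i$.

 {\it For large $\Lambda$ there is no transversal.}
 Otherwise, by (A), there are bounded functions $v$ satisfying~\eqref{E:meets}
 for every ball, along a sequence $\Lambda\to\infty$.
 Since $\sum_j\alpha_jv(A_j)=0$, we have
\[
   g\ =\ \sum_j\alpha_j\bigl(\epsilon_jg-v(A_j)\bigr)\ \leq\
   \sqrt{1+|\nabla v|^2\Lambda^{-2}}\,,
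\]
 so that $|\nabla v|\geq1$.
 A limit $v$ of these functions satisfies $|v(A_j)-\epsilon_j|\leq1$, so
 $\alpha_jv(A_j)\geq0$, and therefore $v(A_j)=0$ for all $j$.
 Thus $v(b,y)=w\cdot y$, where $|w|\geq1$ and $|w\cdot y_i|\leq1$ for all $i$.
 But one of the vectors $\pm y_i$ makes an angle of at most $\pi/2n$ with $w$,
 and $r\cos(\pi/2n)>1$.

 {\it For large $\Lambda$ the family is separated.}
 Balls over affinely independent base points are separated once $\Lambda$ is
 large, so consider the $k$ balls over the $A_j$ together with the ball over one
 $P_i$.
 Suppose that $\beta=(\beta_0,\dotsc,\beta_k)$ solves~\eqref{E:dependent}, where
 $\beta_0$ belongs to $P_i$ and $\sum_j|\beta_j|=1$.
 Then $|\beta_0P_i+\sum_{j\geq1}\beta_jA_j|\leq1/\Lambda$, so $\beta$ is within
 $O(1/\Lambda)$ of $\pm(0,\alpha)$.
 For large $\Lambda$ it follows that
 $|\sum_{j\geq1}\beta_j\epsilon_j|=1-|\beta_0|$.
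 The last three coordinates in~\eqref{E:dependent} now give
\[
   \Lambda^2r^2\beta_0^2\ +\ g^2(1-|\beta_0|)^2\ \leq\ 1\,.
\]
 By the Cauchy--Schwarz inequality,
\[
   1\ =\ \bigl(|\beta_0|+(1-|\beta_0|)\bigr)^2\ \leq\
   \frac{1}{\Lambda^2r^2}+\frac{1}{g^2}\ =\
   1+\frac{1}{\Lambda^2r^2}-\frac{1}{\Lambda^2+1}\,.
\]
 As $r>1$, this fails for large $\Lambda$.
\end{proof}

\end{document}
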